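\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\from}{\colon}
\newcommand{\boundary}{\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\gromov}[3]{\left(#2\cdot#3\right)_{#1}}
\DeclareMathOperator{\dist}{d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Random loops and local simple connectedness of boundaries of hyperbolic
groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Barrett's theorem that, for the boundary of a
  one-ended hyperbolic group, local simple connectedness is equivalent to
  simple connectedness of all point complements. The proof takes place in the
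  boundary, and consists of contracting a random concatenation of small loops
  and then applying one group element. It also works in higher dimensions,
  which answers a question of Barrett.
\end{abstract}

\section{Introduction}

A hyperbolic group $G$ acts by homeomorphisms on a compact metrisable space,
its Gromov boundary $\boundary G$. Elements of $G$ magnify small pieces of the
boundary to a definite size, so one expects the global topology of
$\boundary G$ to govern its local topology. The basic result of this kind is
due to Bestvina and Mess~\cite{bestvinamess91}: a connected boundary without
cut points is locally path connected. Barrett found the corresponding statement
for loops.

\begin{theorem}[{\cite[Theorem 1.2]{barrett20}}]\label{thm:main}
  The following are equivalent for a one-ended hyperbolic group $G$.
  \begin{enumerate}
    \item The space $\boundary G - \set\xi$ is simply connected for each
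      $\xi \in \boundary G$.
    \item The space $\boundary G$ is locally simply connected.
  \end{enumerate}
\end{theorem}

The difficulty in passing from the first condition to the second is one of
uniformity. Each loop in $\boundary G - \set\xi$ bounds a disc that misses
$\xi$, but the hypothesis does not say how close to $\xi$ these discs must
come. Barrett's proof, the only earlier one known to us, obtains uniformity by
discretising. It approximates $\boundary G$ by spheres in the Rips complex and
point complements by horospheres, establishes two combinatorial filling
conditions, and iterates them to build maps and homotopies in $\boundary G$ as
limits.

The purpose of this paper is to show that the uniformity is automatic, for a
reason unrelated to the group. Given a sequence of loops shrinking to their
base point, toss a coin for each and concatenate those that come up heads. With
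probability greater than $1/2$ the result contracts in some fixed compact set.
It follows that two concatenations differing by a single loop both contract in
that set, and then so does that loop. One element of $G$ now carries the
compact set into a prescribed neighbourhood. No complexes, horospheres or
limits of homotopies are needed.

The family of concatenations, and the comparison of two members that differ in
one place, come from work of Shelah~\cite{shelah88} and
Pawlikowski~\cite{pawlikowski98} on the cardinality of fundamental groups. The
closest earlier result is due to Corson~\cite[Theorem B]{corson16}: the
fundamental group of a Peano continuum is not the union of a strictly
increasing sequence of analytic normal subgroups. Our
Proposition~\ref{prop:uniform} is in essence the case in which these subgroups
are kernels of maps induced by inclusions. We prove it directly, with a measure
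argument of the classical Steinhaus type in place of Baire category. What we
add is the observation that this proposition and the conical limit point
property together give the hard implication of Theorem~\ref{thm:main}. For the
easy implication we follow Barrett.

In Section~\ref{sec:boundary} we fix terminology and recall the two standard
properties of $\boundary G$ that we need, both of which are also used
in~\cite{barrett20}. Section~\ref{sec:random} contains the coin tossing
argument.

In Section~\ref{sec:conclusion} we deduce Theorem~\ref{thm:main}. We then give
two supplements: the analogue of the theorem for local $k$-connectedness, which
answers~\cite[Question 6.3]{barrett20}, and the linear bound on diameters of
discs that Barrett's construction also provides.

\section{Loops and the Gromov boundary}\label{sec:boundary}

\subsection{Contracting loops}

We view $S^1$ both as the boundary of the disc $D^2$ and as $[0,1]$ with its
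end points identified. Simply connected spaces are required to be path
connected.

\begin{definition}
  A \emph{loop} in a space $X$ is a continuous map $S^1 \to X$. It
  \emph{contracts in} a subset $A \subset X$ if it extends to a continuous map
  $D^2 \to A$. For a loop in $A$ based at $x$, this is equivalent to being
  trivial in $\pi_1(A,x)$.

  As in~\cite{barrett20}, we call $X$ \emph{locally simply connected} if every
  neighbourhood $U$ of every point $x$ contains a neighbourhood $V$ of $x$ such
  that all loops in $V$ contract in $U$.
\end{definition}

\subsection{Two properties of the boundary}

For background on hyperbolic groups see~\cite{ghysdelaharpe90}. We write $e$
for the identity element of $G$ and $\gromov{w}{x}{y}$ for the Gromov product
based at $w$.

The first property combines the theorem of Bestvina and Mess with the cut point
theorem of Bowditch, Levitt and Swarup. An exposition can be found
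in~\cite{hruskaruane23}.

\begin{theorem}[\cite{bestvinamess91,bowditch99a,levitt98,swarup96}]
  \label{thm:lpc}
  The boundary of a one-ended hyperbolic group is locally path connected.
\end{theorem}

The second is that every point of $\boundary G$ is a \emph{conical limit
point}; see~\cite{bowditch99b,tukia98}. We include the usual short proof.

\begin{proposition}\label{prop:conical}
  Let $G$ be hyperbolic and let $\xi \in \boundary G$. There are distinct
  points $\zeta_-, \zeta_+ \in \boundary G$ and elements $g_n \in G$ such that
  $g_n\xi \to \zeta_-$, while $g_n\eta \to \zeta_+$ uniformly for $\eta$ in any
  compact subset of $\boundary G - \set\xi$.
\end{proposition}

\begin{proof}
  Let $e = w_0, w_1, \dotsc$ be the vertices of a geodesic ray to $\xi$ and put
  $g_n = w_n^{-1}$. Along a subsequence, $g_n\xi$ and $g_n$ converge to points
  $\zeta_-$ and $\zeta_+$ of $\boundary G$. By hyperbolicity there is a
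  constant $c$ such that, for all $n$ and all $\eta \neq \xi$,
  \begin{equation*}
    \gromov{e}{g_n\xi}{g_n} = \gromov{w_n}{\xi}{e} \leq c, \qquad
    \gromov{e}{g_n\eta}{g_n} = \gromov{w_n}{\eta}{e}
      \geq n - \gromov{e}{\xi}{\eta} - c.
  \end{equation*}
  The first inequality shows that $\zeta_- \neq \zeta_+$. The second gives the
  uniform convergence, because $\gromov{e}{\xi}{\eta}$ is bounded for $\eta$ in
  a compact subset of $\boundary G - \set\xi$.
\end{proof}

\section{Random loops}\label{sec:random}

Let $\Omega = \set{0,1}^{\mathbb{N}}$ be the Cantor set of sequences
$\omega = (\omega_1, \omega_2, \dotsc)$, and let $\mu$ be the completed
probability measure on $\Omega$ for which the coordinates are independent
tosses of a fair coin. We use Lusin's theorem that analytic sets are
measurable~\cite[Theorem 21.10]{kechris95}, in the following form: \emph{if $P$
is a complete separable metric space, then the projection to $\Omega$ of a
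closed subset of $\Omega \times P$ is $\mu$-measurable.}
Remark~\ref{rem:elementary} shows how to do without it.

\begin{proposition}\label{prop:uniform}
  Let $X$ be a locally compact separable metric space that is locally path
  connected and simply connected, and let $x \in X$. Then there are a compact
  set $K \subset X$ and a neighbourhood $V \subset K$ of $x$ such that every
  loop in $V$ contracts in $K$.
\end{proposition}

\begin{proof}
  Choose compact neighbourhoods $K_1 \subset K_2 \subset \dotsb$ of $x$ whose
  interiors cover $X$, and path connected neighbourhoods
  $V_n \subset K_1 \cap B(x,1/n)$ of $x$. If the proposition fails, then for
  each $n$ some loop $\gamma_n$ in $V_n$ does not contract in $K_n$. After
  conjugating by a path in $V_n$, we may assume that $\gamma_n$ is based
  at~$x$.

  For $\omega \in \Omega$ form the infinite concatenation
  \begin{equation*}
    \gamma_\omega =
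      \gamma_1^{\omega_1}\gamma_2^{\omega_2}\gamma_3^{\omega_3}\dotsm.
  \end{equation*}
  That is, on the interval $I_n = [1-2^{1-n}, 1-2^{-n}]$ the map
  $\gamma_\omega$ traverses $\gamma_n$ if $\omega_n = 1$ and stays at $x$ if
  $\omega_n = 0$, and $\gamma_\omega(1) = x$. Since $\gamma_n$ lies in
  $K_1 \cap B(x,1/n)$, this is a loop in $K_1$, and it depends continuously on
  $\omega$ in the supremum metric. Let
  \begin{equation*}
    A_m = \set{\omega \in \Omega \mid
      \text{$\gamma_\omega$ contracts in $K_m$}}.
  \end{equation*}
  The space $C(D^2,K_m)$ of continuous maps is complete and separable in the
  supremum metric, and $A_m$ is the projection of the closed set
  \begin{equation*}
    \set{(\omega,h) \in \Omega \times C(D^2,K_m) \mid
      h\vert_{S^1} = \gamma_\omega},
  \end{equation*}
  so $A_m$ is measurable. Each $\gamma_\omega$ bounds a disc in $X$, whose
  image is compact, so the sets $A_m$ increase to $\Omega$. Fix $m$ with
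  $\mu(A_m) > 1/2$.

  Changing the $m$th coordinate is a measure preserving involution of $\Omega$,
  so $A_m$ meets its image under this involution. Hence there are
  $\omega, \omega' \in A_m$ that agree except that $\omega_m = 1$ and
  $\omega'_m = 0$. Let $\alpha$ and $\beta$ be the parts of $\gamma_\omega$
  before and after $I_m$. These are loops in $K_1$ based at $x$, and in
  $\pi_1(K_m,x)$ we have
  \begin{equation*}
    [\alpha][\gamma_m][\beta] = [\gamma_\omega] = 1
      = [\gamma_{\omega'}] = [\alpha][\beta].
  \end{equation*}
  Thus $[\gamma_m] = 1$ in $\pi_1(K_m,x)$, contrary to the choice of
  $\gamma_m$.
\end{proof}

\begin{remark}\label{rem:elementary}
  The proof only requires some $A_m$ to contain a measurable set of measure
  greater than $1/2$, and this can be seen directly. Choose an extension
  $h_\omega \from D^2 \to X$ of each $\gamma_\omega$. Outer measure is
  continuous along increasing unions of arbitrary sets. We can therefore choose
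  $m$, and then successively $\delta_1, \delta_2, \dotsc > 0$, so that each of
  the sets
  \begin{align*}
    E_0 &= \set{\omega \mid h_\omega(D^2) \subset K_m},\\
    E_j &= \set{\omega \in E_{j-1} \mid
      \dist(h_\omega(s),h_\omega(t)) \leq 1/j
      \text{ whenever } |s-t| \leq \delta_j}
  \end{align*}
  has outer measure greater than $2/3$. The closed set
  $F = \bigcap_j \overline{E_j}$ then has measure at least $2/3$. Any
  $\omega \in F$ is a limit of points $\omega^j \in E_j$. The maps
  $h_{\omega^j} \from D^2 \to K_m$ are equicontinuous, so by the
  Arzel\`a--Ascoli theorem a subsequence converges uniformly, and the limit
  extends $\gamma_\omega$. Hence $F \subset A_m$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Both implications of the main theorem now follow by translating with an element
given by Proposition~\ref{prop:conical}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
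  By Theorem~\ref{thm:lpc}, $\boundary G$ and its open subsets are locally path
  connected. Fix $\xi \in \boundary G$ and take $\zeta_-$, $\zeta_+$ and
  $(g_n)$ as in Proposition~\ref{prop:conical}.

  Assume that all point complements are simply connected, and let $U$ be an
  open neighbourhood of $\xi$. Apply Proposition~\ref{prop:uniform} with
  $X = \boundary G - \set{\zeta_+}$ and $x = \zeta_-$. This gives a compact set
  $K$ that misses $\zeta_+$ and a neighbourhood $V \subset K$ of $\zeta_-$ whose
  loops all contract in $K$. The set $\boundary G - U$ is compact and misses
  $\xi$, and $\boundary G - K$ is a neighbourhood of $\zeta_+$, so for large
  $n$ we have
  \begin{equation*}
    g_n\xi \in \operatorname{int} V \qquad\text{and}\qquad
    g_n(\boundary G - U) \subset \boundary G - K.
  \end{equation*}
  Then $g_n^{-1}V$ is a neighbourhood of $\xi$ whose loops all contract in
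  $g_n^{-1}K \subset U$. Hence $\boundary G$ is locally simply connected.

  The reverse implication follows~\cite[Section 6]{barrett20}. Assume that
  $\boundary G$ is locally simply connected. Choose a neighbourhood $U$ of
  $\zeta_+$ with $\zeta_- \notin \overline{U}$, and a path connected
  neighbourhood $V \subset U$ of $\zeta_+$ whose loops all contract in $U$. If
  $C \subset \boundary G - \set\xi$ is compact, then for large $n$ we have
  $g_nC \subset V$ and $g_n\xi \notin U$, so that
  \begin{equation*}
    C \subset g_n^{-1}V \subset g_n^{-1}U \subset \boundary G - \set\xi.
  \end{equation*}
  Taking $C$ to be a pair of points shows that $\boundary G - \set\xi$ is path
  connected. Taking $C$ to be the image of a loop shows that the loop contracts
  in $\boundary G - \set\xi$.
\end{proof}

We turn to the two supplements. Recall that a space is \emph{locally
$k$-connected} if every neighbourhood $U$ of every point contains a
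neighbourhood $V$ of that point such that every continuous map $S^j \to V$ with
$0 \leq j \leq k$ extends to a continuous map $D^{j+1} \to U$.

\begin{theorem}\label{thm:higher}
  Let $G$ be a one-ended hyperbolic group and let $k \geq 1$. Then
  $\boundary G$ is locally $k$-connected if and only if
  $\boundary G - \set\xi$ is $k$-connected for each $\xi \in \boundary G$.
\end{theorem}

\begin{proof}
  Dimension $0$ has been dealt with above. For $1 \leq j \leq k$, repeat the
  proofs of Proposition~\ref{prop:uniform} and Theorem~\ref{thm:main} with
  $S^j = [0,1]^j/\boundary[0,1]^j$, $D^{j+1}$ and $\pi_j$ in place of $S^1$,
  $D^2$ and $\pi_1$, concatenating in the first coordinate. Only three facts
  about loops were used, and they hold for every $j \geq 1$. A map from $S^j$
  to the path connected set $V_n$ is homotopic in $V_n$ to one based at $x$. A
  based map is trivial in $\pi_j$ exactly when it extends over $D^{j+1}$.
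  Finally, concatenation induces the group operation of $\pi_j$. This gives
  both implications in each dimension $j$. To obtain a single neighbourhood $V$
  for all $j \leq k$, intersect those found for the separate values of $j$.
\end{proof}

Although it is not part of Theorem~\ref{thm:main}, the construction
in~\cite[Section 5]{barrett20} gives a linear bound on the diameters of discs.
This can be recovered by the standard rescaling argument. Let $\rho$ be a
visual metric on $\boundary G$ with parameter $a > 1$, so that $\rho(\xi,\eta)$
agrees with $a^{-\gromov{e}{\xi}{\eta}}$ up to a bounded factor.

\begin{proposition}
  If $\boundary G$ is locally simply connected, then there are $d_0, L > 0$
  such that every loop of diameter $d \leq d_0$ contracts in a set of diameter
  at most $Ld$.
\end{proposition}

\begin{proof}
  Let $w_n$ be the vertex at distance $n$ from $e$ on a geodesic ray from $e$
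  to $\xi$. Then $\gromov{w_n}{\xi}{\eta}$ equals
  $\max\{0, \gromov{e}{\xi}{\eta} - n\}$ up to a uniformly bounded error.
  Indeed, equality holds in a tree, and the general case follows by tree
  approximation~\cite[Chapter 2]{ghysdelaharpe90}. So there is
  $\lambda \geq 1$, independent of $\xi$, $\eta$ and $n$, such that
  $g = w_n^{-1}$ satisfies
  \begin{equation}\label{eqn:rescale}
    \lambda^{-1}\min\{1, a^n\rho(\xi,\eta)\} \leq \rho(g\xi,g\eta)
      \leq \lambda a^n\rho(\xi,\eta).
  \end{equation}
  Cover $\boundary G$ by open sets, each having the property that its loops all
  contract in one open ball of radius $1/(2\lambda)$. By compactness there is
  $r > 0$ such that every closed ball of radius $r$ lies in one of these sets.
  Then, for every $\zeta$, loops in the closed ball of radius $r$ about $\zeta$
  contract in the open ball $B(\zeta,1/\lambda)$.

  Put $d_0 = r/\lambda$ and let $\gamma$ be a loop through $\xi$ of diameter
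  $d \in (0,d_0]$. Take the largest $n \geq 0$ with $\lambda a^n d \leq r$, and
  let $g$ be as above. By the upper bound in~\eqref{eqn:rescale}, $g\gamma$
  contracts in $B(g\xi,1/\lambda)$. By the lower bound,
  $g^{-1}B(g\xi,1/\lambda) \subset B(\xi,a^{-n})$. Since
  $a^{-n} < \lambda a d/r$, we may take $L = 2\lambda a/r$.
\end{proof}

Our argument relies on having discs that miss the point $\zeta_+$, and simple
connectedness of $\boundary G$ itself does not obviously supply them. It
therefore does not settle Barrett's other question.

\begin{question}[{\cite[Question 6.1]{barrett20}}]
  Can the boundary of a one-ended hyperbolic group be simply connected without
  being locally simply connected?
\end{question}

\end{document}
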